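# A universal route to stable patterns

Claude

*Autonomous unpublished manuscript*

**Turing's mechanism patterns a tissue only if the inhibitor spreads sufficiently faster than the activator. Asllani, Carletti, Fanelli and Maini showed that on a long directed ring of cells the uniform state can be made linearly unstable for any ratio $\sigma\neq1$ of the diffusivities [1]. Linear growth, however, does not guarantee that a pattern forms and persists. Here we prove that stable oscillatory patterns exist for every $\sigma\ne1$ and every activator–inhibitor kinetics with a nonlinear Taylor series, with no sign or genericity condition. Two weakly cross-linked rings suffice. For $\sigma$ near one, they contain only twice the least number of cells on which any directed network can be unstable. We also find the exact threshold for stationary patterns of small amplitude. It lies strictly below Turing's: stable stationary patterns exist throughout the intervening range, while below it no network carries a small one.**

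Turing proposed that chemicals reacting and diffusing on a ring of cells could break its symmetry [2]. His analysis was later extended to cellular arrays [3] and to large undirected networks [4]. Directed transport weakens his constraint on the diffusivities. Differential flow produces waves [5], and flow combined with diffusion produces stationary structures outside the Turing domain [6]. The linear theory for directed networks was set out in [7] and led to the result of [1]. Non-diagonalizable and non-normal networks are treated in [8,9], and the field is reviewed in [10].

Less is known beyond the linear stage. The patterns in [1] are numerical observations on the Brusselator. The closest analytical work is that of Contemori et al. [11], who formally derived a Stuart–Landau equation with coefficients that depend on the directed network. Its sign, and hence the stability of the pattern, must be evaluated case by case. Coupling can make supercritical oscillators collectively subcritical [12]. Nijholt et al. [13] obtained arbitrary centre-manifold coefficients on undirected networks, but by choosing a full diffusion matrix and varying the nonlinearity. We keep both the kinetics and the ratio $\sigma$ fixed.

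Let $x_j=(u_j,v_j)$ be the concentrations in cell $j=1,\dots,\Omega$. The model of [1] is
$$\dot x_j=F(x_j)+D_u\sum_l L_{jl}\,Dx_l,\qquad D=\mathrm{diag}(1,\sigma),\tag{1}$$
with $F=(f,g)$ smooth and $L_{jl}=A_{jl}-k_j^{out}\delta_{jl}$. By a *network* we mean a strongly connected graph with weights $A_{jl}\ge0$ in which each cell has equal incoming and outgoing weight. Transport then conserves mass and preserves uniform states.

Let $x^*$ be a linearly stable equilibrium of activator–inhibitor type. At $x^*$ we therefore have
$$a=f_u>0,\qquad d=-g_v>a,\qquad \beta^2=-f_vg_u>ad .$$
Let $p\geq2$ be the lowest degree of a nonlinear term in the Taylor series of $F$ at $x^*$. For analytic kinetics, $p$ is finite unless $F$ is affine.

For $\sigma\ne1$, put $a_s=a-s$ and $d_s=d+\sigma s$, and define
$$R(s)=\frac{(d_s-a_s)^2}{(\sigma-1)^2s^2}\Big(\frac{\beta^2}{a_sd_s}-1\Big),\qquad \Omega_*=\min\Big\{N\ge2:\ \cot^2\frac\pi N>\min_{0<s<a}R(s)\Big\}.$$
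As $\sigma\to1$, the quantity $(\sigma-1)^2\min R$ has a positive limit, so $\Omega_*$ grows like $1/|\sigma-1|$.

We say that a network has a *soft onset* if the following happens as $D_u$ crosses some critical value. The uniform state passes from stable to linearly unstable. On the unstable side, a non-uniform periodic solution grows continuously out of it. This solution is exponentially orbitally stable and attracts almost every initial condition in a fixed neighbourhood of the uniform state.

**Theorem 1.** *Let $\sigma\ne1$, $p<\infty$ and $N\ge\max(\Omega_*,2p)$. Let $h\in\mathbb C^M$ have two nonzero entries of different modulus. Arbitrarily close to the disjoint union of $M$ directed rings of $N$ cells, there is a network with a soft onset. In cell $j$ of ring $k$ the pattern is*
$$x_{kj}(t)=x^*+\rho\,\mathrm{Re}\big(h_k\,e^{i(\omega t+2\pi j/N)}q\big)+o(\rho),\tag{2}$$
*where $\rho$ is its amplitude, $\omega$ its frequency and $q\in\mathbb C^2$ the critical eigenvector. A soft onset also occurs on a larger network with all $A_{jl}\in\{0,1\}$.*

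Thus the amplitude and phase profile across the rings can be prescribed, and $2\max(\Omega_*,2p)$ cells are enough. The next statement shows how little room is left.

**Proposition 2.**

1. *For $\sigma\neq1$, the least number of cells on which some network can be linearly unstable is $\Omega_*$.*
2. *For $\sigma=1$, there is a neighbourhood of $x^*$, independent of the network and of $D_u$, such that every solution starting with all cells in it converges to the uniform state.*
3. *If $F$ is affine, no network has a soft onset.*
4. *For $f=au-\beta v+u^3$ and $g=\beta u-dv$, every simple Hopf bifurcation of the origin on a network with normal Laplacian is subcritical. This includes all the rings and periodic lattices of [1].*

For analytic activator–inhibitor kinetics, some network therefore has a soft onset **if and only if** $\sigma\ne1$ and $F$ is not affine. Part 4 explains why a second ring is introduced. The cross-links make the Laplacian non-normal, so that its left and right critical eigenvectors can be chosen separately. The right one fixes the shape of the pattern, and the left one fixes the sign of the saturation.

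Stationary patterns obey a different law. Define
$$\sigma_S=\frac da,\qquad \sigma_T=\Big(\frac{\beta+\sqrt{\beta^2-ad}}{a}\Big)^2 .$$
Here $\sigma_T$ is the classical Turing threshold, and $1<\sigma_S<\sigma_T$.

**Theorem 3.**

*(a) If $\sigma<\sigma_S$, there is a neighbourhood of $x^*$, independent of the network and of $D_u$, such that the only stationary state with all cells in it is the uniform one.*

*(b) Let $\sigma_S<\sigma<\sigma_T$ and $p<\infty$. For every neighbourhood of $x^*$, some network has an unstable uniform state and a Lyapunov stable non-uniform stationary state with all cells in that neighbourhood. The latter is exponentially stable, or lies on an exponentially attracting circle of stationary states.*

*(c) If moreover $p$ is even, the state can be made exponentially stable and the network binary. Given $\xi_1,\dots,\xi_m\in\mathbb R^2$ and $\eta>0$, one can also place $m$ cells within $\eta\rho$ of the respective points $x^*+\rho\xi_k$, for some $\rho>0$.*

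In [1] it was left open whether some reaction scheme gives stationary patterns for $\sigma<1$. Part (a) rules this out at small amplitude, for all activator–inhibitor kinetics and all networks.

The oscillatory route is not restricted to two species.

**Theorem 4.** *Consider (1) with any number of species, a stable Jacobian $J$ at $x^*$, and distinct positive diffusivities $D=\mathrm{diag}(D_1,D_2,\dots)$. Suppose that $J_{11}>0$, that $J_{11}/D_1>J_{kk}/D_k$ for $k\ne1$, and that $\partial_1^2F^1(x^*)\neq0$, where $F^1$ is the reaction term of species 1. Then the conclusions of Theorem 1 hold for all large $N$.*

As an example take the Brusselator, $f=1-(b+1)u+cu^2v$ and $g=bu-cu^2v$, with $0<b-1<c$. It has $p=2$, so it supports stable waves for every $\sigma\ne1$. Its new stationary window is
$$\frac{c}{b-1}<\sigma<\frac{c}{(\sqrt b-1)^2}.$$
Of the three parameter sets in Fig. 3 of [1], the one reported as stationary lies in this window, and the two reported as oscillatory lie below it. For $b=8$, $c=10$, $\sigma=1.4$ we have $R(2)<24<\cot^2(\pi/16)$. Hence 32 cells suffice for a stable wave.

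In summary, asymmetric transport can guarantee the saturation of the instability as well as its outbreak, whatever the nonlinearity. The networks are designed for the given kinetics, and the patterns have small amplitude. We do not decide the borderline case $\sigma=\sigma_S$, nor whether the factor two in the number of cells can be lowered.

## Methods

### The dispersion relation and the limits of the route

Move $x^*$ to the origin and rescale $v$ by a nonzero real factor, so that
$$J=\begin{pmatrix}a&-\beta\\ \beta&-d\end{pmatrix}.$$
Write $F_k$ for the Taylor term of degree $k$. We absorb $D_u$ into $L$ except when varying it. The linearization of (1) is $\mathcal A=I\otimes J+L\otimes D$. Its spectrum is the union of the spectra of $J+\Lambda D$ over the eigenvalues $\Lambda$ of $L$.

Let $\lambda(\Lambda)$ be an eigenvalue of $J+\Lambda D$ of largest real part, and let $\mu=\mathrm{Re}\,\lambda$. We call $\Lambda$ stable, neutral or unstable according to the sign of $\mu$. We first put the instability criterion of [1,7] in a convenient form.

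Let $\Lambda=-s+iy$ with $s\ge0$. The trace of $J+\Lambda D$ has real part $-T$, where $T=d_s-a_s>0$. Write its discriminant as
$$\big(a_s+d_s+i(1-\sigma)y\big)^2-4\beta^2=(X+iY)^2,\qquad X\ge0.$$
Then $2\mu=X-T$. Comparing real and imaginary parts gives
$$(X^2-T^2)(Y^2+T^2)=4\big[a_sd_s\big(T^2+(\sigma-1)^2y^2\big)-\beta^2T^2\big].$$
So $\Lambda$ is stable when $s\ge a$. For $0<s<a$ and $\sigma\neq1$,
$$\mu=(\text{a positive continuous function})\times\big(y^2/s^2-R(s)\big).\tag{3}$$

At a neutral point, $\lambda=i\omega$ is simple and the other eigenvalue has real part $-T$. The right and left eigenvectors, normalized by $\ell^Tq=1$, are
$$q=(1,\zeta)^T,\qquad \ell=\frac{(1,-\zeta)^T}{1-\zeta^2},\qquad \zeta=\frac{a+\Lambda-i\omega}{\beta}.$$
The real part of $\bar q^T(J+\Lambda D)q$ vanishes, which gives $|\zeta|^2=a_s/d_s<1$.

*Proof of Proposition 2, parts 1–3.* By the Dmitriev–Dynkin theorem [14], every eigenvalue $-s+iy$ of an $\Omega\times\Omega$ matrix with nonnegative off-diagonal entries and zero row sums satisfies $|y|\le s\cot(\pi/\Omega)$. The first mode of the directed ring attains equality, and $D_u$ adjusts its $s$ freely. With (3), this proves part 1.

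For part 2 we use the convexity argument familiar from invariant regions [15]. Let $V$ be a positive definite quadratic form, and let cell $j$ maximize $V(x_j)$. Then
$$\nabla V(x_j)\cdot\sum_lL_{jl}x_l\le\sum_lA_{jl}\big(V(x_l)-V(x_j)\big)\le0.\tag{4}$$
Since $J$ is stable, we can choose $V$ with $\nabla V\cdot F\le-\mathrm{const}\cdot V$ on a sublevel set. For $\sigma=1$, (4) shows that $\max_jV(x_j)$ decays exponentially there.

In part 3, every real multiple of a periodic solution is again one, so none is attracting. ∎

*Proof of Theorem 3(a).* The matrix $D^{-1}J$ has positive determinant and trace $a-d/\sigma<0$. Choose $V$ with $\nabla V\cdot D^{-1}F<0$ on a punctured sublevel set. A stationary state satisfies $D^{-1}F(x_j)=-\sum_lL_{jl}x_l$. By (4), $\nabla V\cdot D^{-1}F\ge0$ in the maximizing cell. That cell is therefore at the origin, and so are all the others. ∎

### The amplitude equation

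Suppose that $\mathcal A$ has simple eigenvalues $\pm i\omega\neq0$ and no others on the imaginary axis. Let $i\omega$ come from the eigenvalue $\Lambda$ of $L$, with right and left eigenvectors $\phi,\psi$ and $\psi^T\phi=1$.

To any finite order, the centre manifold has a parametrization $\mathcal H(z,\bar z)$, with linear part $\mathcal H_1=z\,\phi\otimes q+\text{c.c.}$, in which the flow takes the normal form [16]
$$\dot z=i\omega z+\gamma_3z|z|^2+\gamma_5z|z|^4+\cdots .$$
Denote by $[\,\cdot\,]_{r,r'}$ the coefficient of $z^r\bar z^{r'}$, and for odd $k=2r+1\geq3$ put
$$\Gamma_k(\Lambda)=\big[\ell^TF_k(zq+\bar z\bar q)\big]_{r+1,r}.$$

We may take $\mathcal H$ without terms of degree $2,\dots,p-1$. Up to degree $2p-1$, the nonlinear part of $F(\mathcal H)$ is then $\sum_kF_k(\mathcal H_1)+F_p'(\mathcal H_1)\mathcal H_p$. Insert this in (1) and apply $(\psi\otimes\ell)^T$. Provided the preceding coefficients vanish, we obtain
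$$\gamma_k=\Gamma_k\sum_j\psi_j\phi_j|\phi_j|^{k-1}\qquad(k<2p-1),\tag{5}$$
$$\gamma_{2p-1}=\Gamma_{2p-1}\sum_j\psi_j\phi_j|\phi_j|^{2p-2}+\big[(\psi\otimes\ell)^TF_p'(\mathcal H_1)\mathcal H_p\big]_{p,p-1}.\tag{6}$$
In (6), the term $\mathcal H_p$ solves
$$\big(i(r-r')\omega-\mathcal A\big)[\mathcal H_p]_{r,r'}=[F_p(\mathcal H_1)]_{r,r'}.\tag{7}$$

For part 4 of Proposition 2, normality lets us take $\psi=\bar\phi$. Then (5) gives $\gamma_3=3(1-\zeta^2)^{-1}\sum_j|\phi_j|^4$. Its real part is positive because $|\zeta|<1$, so the bifurcation is subcritical.

We use the following form of the Hopf theorem.

**Lemma 5.** *Suppose also that the other eigenvalues of $\mathcal A$ are stable, that $d\mu/dD_u\ne0$, and that the first nonzero coefficient $\gamma_n$ has negative real part. Then the onset is soft.*

*Proof.* Take $\mu$ as the parameter. On a sufficiently smooth centre manifold, the return map to a ray is $\rho\mapsto\rho(1+\Psi(\rho,\mu))$, with
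$$\partial_\mu\Psi(0,0)=\frac{2\pi}{|\omega|},\qquad \Psi(\rho,0)=\frac{2\pi}{|\omega|}\mathrm{Re}\,\gamma_n\,\rho^{n-1}+O(\rho^n).$$
Hence $\Psi$ vanishes exactly on a curve $\mu=-\mathrm{Re}\,\gamma_n\,\rho^{n-1}+O(\rho^n)$, whose slope is positive for small $\rho>0$. For small $\mu>0$ there is thus a unique small cycle. It has $\partial_\rho\Psi<0$ and attracts every nearby nonzero orbit on the manifold.

Every solution starting in a fixed small neighbourhood approaches an orbit on the manifold exponentially [16]. Those tending to the origin form its stable manifold, which has codimension two. ∎

### A ring with a nonzero Landau coefficient

Assume the hypotheses of Theorem 1. Let $P$ be the cyclic shift, $\phi_j=e^{2\pi ij/N}$ and $\psi=\bar\phi/N$. Let $\Pi_m$ be the projector on the Fourier mode $(\phi_j^m)_j$, and write $\Lambda_m$ for the corresponding eigenvalue of a circulant Laplacian.

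Put $t=\cot(\pi/N)$ and $s_0=\sup\{s\in(0,a):R(s)<t^2\}$. The function $R$ is rational and tends to $+\infty$ as $s\uparrow a$. Hence $R(s_0)=t^2$, and $0<R<t^2$ and $R'>0$ on some interval $(s_1,s_0)$. The arc
$$\mathcal C=\big\{s\big(-1+i\sqrt{R(s)}\big):s_1<s<s_0\big\}$$
is neutral. By (3), $d\mu/dD_u\ne0$ on it, and in particular $\lambda'(\Lambda)\neq0$.

Scale the ring $P-I$ so that $\mathrm{Re}\,\Lambda_1=-s_0$. The modes $2\le m\le N-2$ then have $s>s_0$ and $|y|/s<t$, so they are stable. For $\Lambda\in\mathcal C$ consider
$$L_0=\theta(P-I)+\delta(\Pi_0-I)+\tau\,\mathrm{Re}\,\Pi_p,\qquad \theta=\frac{s\sqrt{R(s)}}{\sin(2\pi/N)},\quad \delta=s\Big(1-\frac{\sqrt{R(s)}}t\Big)>0.$$
This matrix has $\Lambda_1=\Lambda$. For $s$ near $s_0$ and small real $\tau$, it is close to the scaled ring, all its weights are positive, and all modes other than $\pm1$ are stable.

**Lemma 6.** *There is an odd $n$ such that $\Gamma_k\equiv0$ on $\mathcal C$ for all odd $k<n$, and $\gamma_n(L_0)\ne0$ for suitable $(s,\tau)$ arbitrarily close to $(s_0,0)$, with $\omega\neq0$.*

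*Proof.* Suppose that $(1,\zeta)^T$ is an eigenvector of $J+\Lambda'D$ for some complex $\Lambda'$. Eliminating $\Lambda'$ shows that its eigenvalue is
$$\chi(\zeta)=\frac{d+\sigma a-\beta(\sigma\zeta+1/\zeta)}{\sigma-1}.$$
Thus on $\mathcal C$ we have $\chi(\zeta)=i\omega$ and $\chi(\bar\zeta)=-i\omega$. Distinct points of $\mathcal C$ have distinct $\zeta$, and $\omega$ vanishes at no more than two of them.

We will need the following fact:

(∗) If $Z$ is rational and $\chi\circ Z=m\chi$ for a constant $m\ne0$, then $m=1$.

Indeed, $\chi$ has degree two, so $Z$ is a Möbius map. Hence $\chi$ and $m\chi$ have the same two critical values. Those of $\chi$ have sum $2(d+\sigma a)/(\sigma-1)\ne0$, which forces $m=1$.

Each $\Gamma_k$ is real analytic on $\mathcal C$. If $\Gamma_k\not\equiv0$ for some odd $k<2p-1$, take the least such $k$ as $n$ and apply (5).

Otherwise take $n=2p-1$. For $|z|=1$ expand
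$$F_p(zq+\bar z\bar q)=\sum_mU_mz^m,\qquad \ell^TF_p'(zq+\bar z\bar q)=\sum_mV_m^Tz^{1-m}.$$
Equations (6) and (7) become
$$\gamma_n=\Gamma_n+\sum_{m=2-p,\,4-p,\,\dots,\,p}V_m^T\xi_m,\qquad (im\omega-J-\Lambda_mD)\xi_m=U_m.\tag{8}$$
The resonant values $m=\pm1$ occur only for odd $p$. In that case $\ell^TU_1$, $V_1^Tq$ and $V_{-1}^T\bar q$ are multiples of $\Gamma_p=0$. So the resonant equations are solvable, and the choice of solution does not affect (8).

Since $N\ge2p$, only the term $m=p$ depends on $\tau$. It equals
$$V_p^T(B-\Lambda_p)^{-1}\xi,\qquad B=D^{-1}(ip\omega-J),\quad \xi=D^{-1}F_p(q),\quad V_p^T=\ell^TF_p'(\bar q).$$
If this were constant for small $\tau$, it would vanish identically as a rational function of $\Lambda_p$. Expanding at infinity would give $V_p^T\xi=V_p^TB\xi=0$. Then either $V_p=0$, or $\xi$ and $B\xi$ are linearly dependent. We show that each alternative holds at only finitely many points of $\mathcal C$.

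Write $F_p=(f_p,g_p)$. The condition $V_p=0$ reads $\nabla f_p(1,\bar\zeta)=\zeta\,\nabla g_p(1,\bar\zeta)$. Suppose it holds at infinitely many points. Then $g_p\ne0$, since otherwise $f_p=0$ too. So $\zeta=Z(\bar\zeta)$ at infinitely many points, for some rational $Z$. This gives $\chi\circ Z=-\chi$, contrary to (∗).

Next, $\xi$ is a nonzero polynomial in $\zeta$. Suppose that $B\xi=\Lambda'\xi$ at infinitely many points, with $\Lambda'$ depending on the point. At such points $(J+\Lambda'D)\xi=ip\omega\xi$. Where $\xi\neq0$, both of its components are nonzero because $\beta\ne0$. Their ratio is therefore a rational function $Z(\zeta)$ with $\chi\circ Z=p\chi$, again contrary to (∗).

Away from finitely many points of $\mathcal C$, the coefficient $\gamma_n$ is thus a nonconstant rational function of $\tau$. It is nonzero for all small $\tau\neq0$. ∎

### Coupling copies of a network

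Let $L_0$ be the Laplacian of any network on $N$ cells with all weights positive. Let $\Lambda$ be a simple non-real eigenvalue with projector $\Pi=\phi\psi^T$, and let $\Pi_0=\mathbf 1\mathbf 1^T/N$. For an arbitrary complex $M\times M$ matrix $w$, set
$$L_\epsilon=I\otimes L_0+\epsilon\big[K(\mathbf 1\mathbf 1^T-MI)\otimes\Pi_0+w\otimes\Pi+\bar w\otimes\bar\Pi\big].\tag{9}$$
This matrix is real, with zero row and column sums. Its off-diagonal entries are positive if we first take $K$ large and then $\epsilon>0$ small. It therefore defines a network.

Its eigenvalues are $0$, $-\epsilon KM$, the numbers $\Lambda+\epsilon\,\mathrm{spec}(w)$ with their conjugates, and the remaining eigenvalues of $L_0$.

*Proof of Theorem 1 for weighted networks.* Take $L_0$ and $n$ from Lemma 6. The vectors $(h_k)$ and $(h_k|h_k|^{n-1})$ are linearly independent. We can therefore choose $\tilde h\in\mathbb C^M$ with
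$$\sum_k\tilde h_kh_k=1,\qquad \gamma_n(L_0)\sum_k\tilde h_kh_k|h_k|^{n-1}=-1.$$
In (9) put $w=\nu(I-h\tilde h^T)$ with $\nu=-1/\lambda'(\Lambda)$.

Then $\Lambda$ is a simple eigenvalue of $L_\epsilon$, with eigenvectors $h\otimes\phi$ and $\tilde h\otimes\psi$. Its other copies move to $\Lambda+\epsilon\nu$, where $\mu=-\epsilon+O(\epsilon^2)$. So $\pm i\omega$ are simple eigenvalues of $\mathcal A$, and all the others are stable. By (5), $\gamma_k(L_\epsilon)=0$ for $k<n$. We claim that
$$\lim_{\epsilon\to0}\gamma_n(L_\epsilon)=\gamma_n(L_0)\sum_k\tilde h_kh_k|h_k|^{n-1}=-1.\tag{10}$$

If $n<2p-1$, this is (5). Let $n=2p-1$ and $m=r-r'$. In cell $(k,j)$, the right-hand side of (7) is $h_k^r\bar h_k^{r'}\phi_j^mU_m$. For $m\ne\pm1$, the operator in (7) is invertible at $\epsilon=0$. The solution therefore tends to $h_k^r\bar h_k^{r'}\phi_j^m\xi_m$.

For $m=1$, split the vector $(h_k^r\bar h_k^{r'})_k$ into a multiple of $h$ and a vector annihilated by $\tilde h^T$. The first part is solved using $\xi_1$, and the second using
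$$\big(i\omega-J-(\Lambda+\epsilon\nu)D\big)^{-1}U_1 .$$
The inverse has a simple pole at $\epsilon=0$ with residue $q\ell^T$, and $\ell^TU_1=0$. This vector thus converges to $\xi_1$ plus a multiple of $q$, and $V_1^T$ annihilates that multiple. The case $m=-1$ is the complex conjugate.

In the limit, (6) therefore multiplies each term of (8) by $\sum_k\tilde h_kh_k^p\bar h_k^{p-1}$, which proves (10).

Fix a small $\epsilon$. Lemma 5 gives the soft onset, and the critical eigenvector $h\otimes\phi\otimes q$ gives (2). ∎

### Networks with binary entries

The hypotheses of Lemma 5 survive small changes of the network just built. By transversality, a small adjustment of $D_u$ returns the critical eigenvalue to $\mathcal C$. There the coefficients below order $n$ still vanish by (5), and $\gamma_n$ varies continuously. An exponentially stable stationary state also survives small changes.

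The balance conditions are linear with integer coefficients. We may thus assume that the weights are rational and, after rescaling $D_u$, integers.

We now lift the network, in the sense of [17]. Replace cell $j$ by a group of cells $(j,e)$, where $e\in\mathbb Z_Q$ and $Q>\max A_{jl}$. Join all pairs within each group in both directions. For $l\neq j$, draw a link from $(l,e+e')$ to $(j,e)$ for $e'=1,\dots,A_{jl}$. The result is a binary network.

States that are constant on each group form an invariant subspace, which carries the original dynamics. At such a state, the linearization also preserves the perturbations with zero mean in every group. On these it equals $-QD_u\,I\otimes D$ plus an operator bounded independently of $Q$, so they decay when $Q$ is large. The soft onset, or the stable stationary state, is therefore inherited. This completes the proof of Theorem 1.

## Supplementary Material

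### On the construction of stationary patterns

We prove Theorem 3(b,c). For $\sigma_S<\sigma<\sigma_T$, the polynomial
$$\det(J+\Lambda D)=\sigma\Lambda^2+(\sigma a-d)\Lambda+\beta^2-ad$$
has non-real roots $\Lambda,\bar\Lambda$ with negative real part. It is positive on the real axis, so every real nonpositive Laplacian eigenvalue is stable. At $\Lambda$ we have $\omega=0$, and $\alpha=\ell^TDq=\lambda'(\Lambda)\ne0$ because the root is simple. This linear mechanism is the network counterpart of that in [6].

Since $\zeta$ is not real, $z\mapsto zq+\bar z\bar q$ maps onto $\mathbb R^2$, and $\ell^T$ annihilates no nonzero real vector. We can therefore fix $r+r'=p$ with
$$\big[\ell^TF_p(zq+\bar z\bar q)\big]_{r,r'}\neq0 .$$

*Step 1: a network whose only non-real eigenvalues are $\Lambda,\bar\Lambda$.* A plain ring will not do near $\sigma_S$, where its higher harmonics are unstable. We use the theorem of Boyle and Handelman [18] instead. Consider a list of nonzero complex numbers, closed under conjugation, with one positive entry exceeding all the others in modulus, and with all power sums positive. The theorem says that this list is the nonzero spectrum of a primitive nonnegative matrix.

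Choose $\theta$ large and then $t>0$ small, so that $\nu=(1+\Lambda/\theta)/(1-t)$ has $|\nu|<1$. The $k$th power sum of the list $(1,|\nu|,\nu,\bar\nu)$ is at least $1-|\nu|^k>0$. After a diagonal similarity, the theorem gives a row-stochastic matrix $S_1$ with this nonzero spectrum and a positive stationary vector $\pi$.

The matrix $S=(1-t)S_1+t\mathbf 1\pi^T$ is positive. Moreover, $\theta(S-I)$ has simple eigenvalues $0,\Lambda,\bar\Lambda$, and all its other eigenvalues are real and negative. Let $\phi,\psi$ be its eigenvectors for $\Lambda$, with $\psi^T\phi=1$.

*Step 2: a nonzero moment, and balance.* Conjugation by a real matrix close to $I$ that fixes $\mathbf 1$ preserves all these properties. We conjugate three times.

First, we can move $\phi$ to any nearby vector, because $\mathbf 1,\mathrm{Re}\,\phi,\mathrm{Im}\,\phi$ are independent. The functions $1,z,\bar z,z^r\bar z^{r'}$ are independent and there are at least four cells. So we may assume that the vectors $\mathbf 1,\phi,\bar\phi,(\phi_j^r\bar\phi_j^{r'})$ are independent.

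Second, let $e$ be a small complex vector with $e^T\mathbf 1=e^T\phi=e^T\bar\phi=0$. Conjugation by $I+\phi e^T+\bar\phi\bar e^T$ keeps $\phi$ and replaces $\psi$ by $\psi+e$. We can thus arrange
$$\sum_j\psi_j\phi_j^r\bar\phi_j^{r'}\ne0.\tag{11}$$

Third, for real $e$ with $e^T\mathbf 1=0$, conjugation by $I+\mathbf 1e^T$ replaces $\pi$ by $\pi+e$. We can thus make $\pi_j=n_j/N$ rational while keeping (11).

Now split cell $j$ into $n_j$ cells, and fill the $(j,l)$ block with the entry $S_{jl}/n_l$. The new matrix $\tilde S$ is positive and doubly stochastic, with the same nonzero spectrum. Its eigenvectors have entries $\phi_j$ and $\psi_j/n_j$, so (11) persists. Take $L_0=\theta(\tilde S-I)$.

*Step 3: reduction.* Couple $M$ copies of $L_0$ by (9), with $w=C/\alpha$ for a complex matrix $C$ to be chosen. At $\epsilon=0$, the eigenvalue zero of $\mathcal A$ is semisimple of multiplicity $2M$, and the others are stable.

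Use the coordinates $z_k=\sum_j\psi_j\ell^Tx_{kj}$ on the parameter-dependent centre manifold [16]. There $x_{kj}=z_k\phi_jq+\text{c.c.}+O(\epsilon|z|+|z|^2)$, and
$$\dot z_k=\epsilon(Cz)_k+H(z_k)+O\big(\epsilon^2|z|+\epsilon|z|^2+|z|^{p+1}\big),$$
where $H(z)=\sum_j\psi_j\ell^TF_p(z\phi_jq+\text{c.c.})$. By (11), $[H]_{r,r'}\neq0$.

Put $z=\epsilon^{1/(p-1)}Z$ and use the slow time $\epsilon t$. As $\epsilon\to0$, the reduced field converges in $C^1$ on bounded sets to that of
$$Z'=CZ+H(Z),\tag{12}$$
where $H$ acts componentwise.

*Step 4: choosing $C$.* We adapt the slow-manifold method for realizing vector fields [19]. Consider any system
$$y'=C_0y+\Phi(y),\qquad y\in\mathbb C^{m_0},\tag{13}$$
in which $C_0$ is a complex matrix and $\Phi$ is a polynomial, homogeneous of degree $r$ in $y$ and $r'$ in $\bar y$.

As $e$ ranges over $\mathbb C^{m_0}$, the pairs of functions $\big(e^Ty,\,H(e^Ty)\big)$ span the same space as their coefficients in $e,\bar e$. The coefficients of degree one are the pairs $(y_l,0)$. Those of bidegree $(r,r')$ give, up to nonzero factors, $(0,\text{monomial})$ for every monomial of that bidegree. Hence, for some $M$, there are matrices $U$ and $W$ with
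$$WU=I,\qquad WH(Uy)=\Phi(y).$$

Set $C=UC_0W-\kappa(I-UW)$ and write $Z=Uy+Z_\perp$ with $WZ_\perp=0$. Then (12) becomes
$$y'=C_0y+WH(Uy+Z_\perp),\qquad Z_\perp'=-\kappa Z_\perp+(I-UW)H(Uy+Z_\perp).$$
For large $\kappa$, Fenichel's theorem [20] gives an attracting slow manifold whose field is $C^1$-close to (13) on bounded sets. Hyperbolic sinks and normally attracting circles of (13) therefore persist in (12), and then in (1) for small $\epsilon$. If $C_0$ has an unstable eigenvalue, the uniform state is unstable.

*Step 5: a stable state.* Let $E(y)=y^r\bar y^{r'}-y$. Its derivative at $y=1$ multiplies real parts by $p-1$ and imaginary parts by $r-r'-1$. There are three cases.

- If $r-r'>1$, take $y_1'=-E(y_1)$. The origin is unstable and $y_1=1$ is a hyperbolic sink.

- If $r-r'<1$, then $r'\ge1$. Take
$$y_1'=\delta y_1-\bar y_2\,y_1^r\bar y_1^{\,r'-1},\qquad y_2'=E(y_1)-y_2 .$$
At $\delta=0$, the equilibrium $(1,0)$ has characteristic polynomial $(\lambda^2+\lambda+p-1)(\lambda^2+\lambda+1+r'-r)$, so it is a hyperbolic sink. It persists for small $\delta>0$, where the origin is unstable.

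- If $r-r'=1$, take $y_1'=i\delta y_1-E(y_1)$ with $|\delta|\le1$. The origin is unstable and the unit circle is normally attracting. The circle persists in (1), where it carries a flow $\vartheta'=G(\vartheta,\delta)$ with $G$ jointly $C^1$-close to $\delta$. The zeros of $G$ form the graph of a periodic function $\delta(\vartheta)$. If this function is constant, its value gives an attracting circle of equilibria, each Lyapunov stable. Otherwise it has positive derivative somewhere. At that point $\partial_\vartheta G=-\partial_\delta G\,\delta'(\vartheta)<0$, and we obtain a hyperbolic sink.

The resulting states have size $O(\epsilon^{1/(p-1)})$. They are non-uniform, because $z\ne0$ and $\psi^T\mathbf 1=0$. This proves (b).

For even $p$ the third case does not occur, and the sink has $y_1$ as close to $1$ as we wish. Choose $j$ with $\phi_j\ne0$, and numbers $h_k$ with $h_k\phi_jq+\text{c.c.}=\xi_k$. Append the linear forms $h_ky_1$ as rows of $U$, and append zero columns to $W$. This leaves (13) unchanged. Cell $j$ of each added copy then has the required state, with $\rho=\epsilon^{1/(p-1)}$. The lifting in the Methods makes the network binary, which proves (c). ∎

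### On systems with more than two species

We prove Theorem 4. Since the $D_k$ are distinct, the eigenvalues of $J+\Lambda D$ for large $|\Lambda|$ have convergent expansions
$$\lambda_k=D_k\Lambda+J_{kk}+O(1/\Lambda).$$
Their left and right eigenvectors tend to the coordinate vectors.

Scale the ring so that $\mathrm{Re}\,\Lambda_1=-s$, with $s$ near $s_*=J_{11}/D_1$. As $N\to\infty$, all nonzero $\Lambda_m$ tend to infinity uniformly, and $\mathrm{Re}\,\Lambda_m\le-3s$ for $2\le m\le N-2$. Also, $\mathrm{Re}\,\lambda_1(\Lambda_1)$ tends to $D_1(s_*-s)$ in $C^1$ as a function of $s$.

For large $N$, a simple pair $\pm i\omega$ with large $|\omega|$ therefore crosses the axis transversally. All other eigenvalues are stable, by the assumption on the ratios $J_{kk}/D_k$. These properties persist when we add a small positive multiple of $\Pi_0-I$ and readjust $s$.

Here $p=2$, and we add $\tau\,\mathrm{Re}\,\Pi_2$ as before. The only term of (8) that depends on $\tau$ is $V_2^T(2i\omega-J-\Lambda_2D)^{-1}U_2$. Regard it as a function of $\Lambda_2=2i\omega\varsigma$ and multiply by $2i\omega$. As $N\to\infty$, the result tends to
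$$\frac12\sum_k\frac{\partial_1\partial_kF^1(x^*)\;\partial_1^2F^k(x^*)}{1-\varsigma D_k}.$$
This limit has a pole at $\varsigma=1/D_1$, since $\partial_1^2F^1(x^*)\neq0$. For large $N$, the term is thus a nonzero rational function of $\Lambda_2$ that vanishes at infinity, and hence is nonconstant. So $\gamma_3\ne0$ for small $\tau\ne0$.

The coupling and lifting arguments now apply with $n=3$. They do not depend on the number of species. ∎
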